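\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{DEFINITION}[LEMMA]{Definition}
\newtheorem{DEDUCTION}[LEMMA]{Deduction}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Fedosov's Construction for Star Products of Wick Type\\
on Arbitrary K\"ahler-Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A K\"ahler-Poisson manifold is a complex manifold with a smooth Poisson tensor of type $(1,1)$, whose rank may vary in any way. We prove that every such manifold carries a canonical star product of Wick type, which answers a question of Karabegov. Along the regular symplectic leaves the product is given by Fedosov's construction, with a characterizing form obtained by applying the Todd series to a formal Ricci flow. The main point is that this choice extends smoothly over the singular set. The construction also quantizes every formal deformation of type $(1,1)$ of the Poisson tensor. For a class of degenerate tensors we show that it yields each star product of Wick type exactly once. This extends Neumaier's universality theorem for pseudo-K\"ahler manifolds.
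\end{abstract}

\tableofcontents

\section{Introduction}

In deformation quantization \cite{BFFLS} one replaces the product of functions on a Poisson manifold by an associative formal deformation $\star$. Fedosov \cite{Fed} gave a geometric construction of such star products in the symplectic case, and Kontsevich \cite{Kon} proved that they always exist. On a complex manifold one asks in addition for Wick type, also called separation of variables: one factor should be differentiated only in holomorphic directions, the other only in anti-holomorphic ones. For pseudo-K\"ahler manifolds Karabegov \cite{Kar96} classified these products, and Bordemann and Waldmann \cite{BW} obtained one of them by Fedosov's method. Neumaier \cite{Neu} proved that this method is universal: it gives a bijection from formal series of closed $(1,1)$-forms onto the star products of Wick type.

The notion of Wick type makes sense for any Poisson tensor $\pi$ of type $(1,1)$. Whether such a product always exists has been raised repeatedly by Karabegov \cite{Kar06,Kar10,Kar13} and has, to our knowledge, remained open. The difficulty is that the known formulas contain the inverse of $\pi$ from the third order on. Karabegov \cite{Kar02} found a covariant solution up to third order and asked whether covariant solutions exist to all orders. All orders have been reached for special degenerations, such as tensors vanishing on a Levi non-degenerate hypersurface, by Leichtnam, Tang and Weinstein \cite{LTW} and by Karabegov \cite{Kar06,Kar10}, and invariant tensors on Grassmannians \cite{Kar10}.

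We answer both questions affirmatively, with no hypothesis on $\pi$. Let $\omega$ be the symplectic form of a regular leaf and $\varrho(\omega)=\p\pb\log\det(\omega_{k\bar l})$. Let $\omega_s$ solve $\p_s\omega_s=\varrho(\omega_s)+\sigma$, where $\sigma$ is a closed form determined by the normal bundle of the leaf. Theorem \ref{main} states that the leafwise Fedosov product with characterizing form
\begin{equation}\label{intro}
K=\omega+\frac\nu2\varrho(\omega)+\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\,\nu^{2k}\,\p_s^{2k}\omega_s\big|_{s=0}
\end{equation}
extends smoothly to the whole manifold. Here $B_{2k}$ are the Bernoulli numbers. The theorem also attaches a star product of Wick type to every formal deformation of $\pi$ of type $(1,1)$. Theorem \ref{univ} shows that this map is a bijection for a class of tensors that contains the pseudo-K\"ahler ones and the real-analytic ones with square-free determinant. We do not prove bijectivity for every $\pi$.

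Several ideas come from earlier work. Running Fedosov's construction in a rescaled frame goes back to Nest and Tsygan \cite{NT} and, for Wick type, to \cite{LTW}. Lemma \ref{comm} is essentially the extension criterion of \cite{Kar10}. The term $\frac\nu2\varrho$ is the familiar half-form correction. Section \ref{exist} is modelled on the description of seminormal rings by valuations in algebraic geometry (cf.\ \cite{HJ}), and the passage to smooth functions rests on a theorem of Joris \cite{Jor}.

Section \ref{notation} fixes an algebraic setting, and Section \ref{leaves} defines the product in constant rank. Section \ref{hyper} shows that it has no poles along hypersurfaces, which is where the Bernoulli numbers are needed. Section \ref{drop} shows that it is compatible with a drop of the rank, which is where the half-form term is needed. Section \ref{exist} deduces existence from these two facts, and Section \ref{universality} treats universality. The appendix contains the commutative algebra.

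\medskip\noindent{\bf Conventions:} Functions and tensors are complex-valued unless called real. Repeated coordinate indices are summed. All rings are commutative $\Q$-algebras. Our signs are those of \cite{Neu}.

\section{Notation and Basic Definitions}\label{notation}

Let $M$ be a complex manifold of dimension $n$. In a holomorphic chart we write $\p_k=\p/\p z^k$ and $\p_{\bar l}=\p/\p\bar z^l$. A \emph{K\"ahler-Poisson structure} is a Poisson tensor $\pi=\pi^{k\bar l}\p_k\wedge\p_{\bar l}$. With $H^k=\pi^{k\bar l}\p_{\bar l}$ and $H^{\bar l}=\pi^{k\bar l}\p_k$ the Jacobi identity reads
\begin{equation}\label{jac}
[H^j,H^k]=0,\qquad [H^{\bar l},H^{\bar m}]=0 .
\end{equation}
The rank of $\pi$ means the rank of the matrix $(\pi^{k\bar l})$. It is locally constant on an open dense set $M_{\rm reg}$. A \emph{formal deformation} of $\pi$ is a series $\pi_\nu=\pi+\nu\pi_1+\cdots$ of bivector fields of type $(1,1)$ that satisfies (\ref{jac}).

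\begin{DEFINITION}
A star product of Wick type for $\pi$ is an associative product $f\star g=fg+\sum_{m\ge1}\nu^mC_m(f,g)$ with $C_1(f,g)=\pi^{k\bar l}\p_kf\,\p_{\bar l}g$, where the $C_m$ are bidifferential operators that vanish on constants and apply only the $\p_k$ to $f$ and only the $\p_{\bar l}$ to $g$.
\end{DEFINITION}

By a \emph{differential ring} we mean a ring $\cA$ with $2n$ commuting derivations $\p_k,\p_{\bar l}$. Vector fields and differential operators over $\cA$ are formal expressions in these symbols. Thus K\"ahler-Poisson structures and star products of Wick type make sense over $\cA$. For any ring $\kappa$, the power series ring $\kappa[[\xi]]$ in $\xi=(z,\bar z)$ is a differential ring with constants $\kappa$. Each ring homomorphism $y:\cA\to\kappa$ has a \emph{Taylor map}
\[
T_y:\cA\to\kappa[[\xi]],\qquad T_y(a)=\sum_\alpha y(\p^\alpha a)\,\xi^\alpha/\alpha!,
\]
which is a homomorphism of differential rings. It is injective for $y=\mathrm{id}$.

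We say that $\pi$ has \emph{constant rank} $r$ over $\cA$ if all minors of size $r+1$ vanish and some minor $\delta$ of size $r$ is invertible. Over a field this holds for some $r$. The $H^{\bar l}$ then span a free module $L'$ of rank $r$, and the $H^k$ span a free module $L''$. These modules and their sum $L$ are closed under brackets. Differential forms, $d$, $\p$ and $\pb$ will always be taken along $L$. The inverse of $\pi$ is a closed $(1,1)$-form $\omega$.

A \emph{frame} consists of bases $E_i$ of $L'$ and $E_{\bar i}$ of $L''$. Capital indices run over both kinds, $\bar{\bar i}=i$, and $[E_A,E_B]=\sum_C c_{AB}^CE_C$. The frame is \emph{normalized} if $\pi=\sum E_i\wedge E_{\bar i}$, that is, $\omega(E_i,E_{\bar j})=\delta_{ij}$. If $\delta$ is the upper left minor, there is a frame
\begin{equation}\label{X}
X_k=\p_k+\sum_{j>r}X_k^j\p_j,\qquad X_{\bar l}=\p_{\bar l}+\sum_{m>r}X_{\bar l}^{\bar m}\p_{\bar m}\qquad(k,l\le r).
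\end{equation}
Its members commute, because their brackets lie in $L$ and have no components of index at most $r$. Over $\kappa[[\xi]]$ we can therefore choose \emph{adapted coordinates} $(q,p,t)$, in which the $\p/\p q^k$ span $L'$ and the $\p/\p p^l$ span $L''$.

\section{Fedosov Star Products along the Leaves and the Ricci Flow}\label{leaves}

We use the following results of Neumaier, which build on \cite{BW,Kar96}.

\begin{THEOREM}[{\cite[Props.\ 3.3, 6.3, Thms.\ 5.2, 6.7]{Neu}}]\label{neu}
Let $\pi$ be real and non-degenerate, let $\Omega=\nu\Omega_1+\cdots$ be a series of closed $(1,1)$-forms, and put $K=\omega+\Omega$. Fedosov's construction with the fibrewise Wick product, the pseudo-K\"ahler connection and $\Omega$ gives a star product of Wick type, with $C_m$ of order at most $m$ in each argument. It is the only one for which
\begin{equation}\label{kar}
f\star u_k=fu_k+\nu\p_kf\quad\text{whenever }\p_{\bar l}u_k=K(\p_k,\p_{\bar l})\text{ for all }l .
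\end{equation}
Every star product of Wick type arises from exactly one $\Omega$.
\end{THEOREM}

We call $K$ the characterizing form of the product. For a non-degenerate closed $(1,1)$-form we put $\varrho(\omega)=\p\pb\log\det(\omega_{k\bar l})$, the determinant being taken in a commuting frame.

\begin{LEMMA}\label{frames}
In any frame, $C_m(f,g)$ is a finite sum of terms
\[
P\cdot(E_{A_1}\cdots E_{A_i}f)(E_{B_1}\cdots E_{B_j}g).
\]
Here $P$ is a universal polynomial over $\Q$ in the iterated $E$-derivatives of the $c_{AB}^C$ and of the components of $\omega$, $\omega^{-1}$ and $\Omega$. The components of $\varrho(\omega)$ are also such polynomials.
\end{LEMMA}
\begin{proof}
The connection is determined by $\nabla\omega=0$ and by the rule that $\nabla_{E_i}E_{\bar j}$ and $\nabla_{E_{\bar j}}E_i$ are the $L''$-part of $[E_i,E_{\bar j}]$ and the $L'$-part of $[E_{\bar j},E_i]$. Its coefficients and its curvature are thus polynomials of the stated kind. Up to sign, $\varrho(\omega)$ is the trace of the curvature on $L'$. The recursions in \cite[Thms.\ 3.1, 3.2]{Neu} use only $\nabla$, its curvature, $\Omega$, the fibrewise product, and Fedosov's homotopy operator, which has constant coefficients in every frame.
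\end{proof}

Consider now the following properties of this formula: it is independent of the frame, it is associative and of Wick type, it obeys the bound on the orders, and it satisfies (\ref{kar}). In coordinates these are rational identities over $\Q$ between finitely many Taylor coefficients of a potential of $K$, of the frame and of the test functions. They hold on pseudo-K\"ahler manifolds, whose jets are Zariski dense among all such data. Hence they hold for formal power series over any ring. By the Taylor map and adapted coordinates they hold over every differential ring over which $\pi$ has constant rank, with any commuting frame in place of $\p_k,\p_{\bar l}$ in (\ref{kar}). In this sense we speak of the Fedosov product along $L$.

Next we define $\sigma$. In adapted coordinates let $\Delta=\det\p(z,\bar z)/\p(q,p,t)$ and put
\[
\sigma=-\p\pb\log\Delta .
\]
A change of adapted or of holomorphic coordinates multiplies $\Delta$ by functions of $(q,t)$ and of $(p,t)$, so $\sigma$ is well defined. In the frame (\ref{X}) we have
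\begin{equation}\label{sigma}
\sigma(X_k,X_{\bar l})=-X_{\bar l}(\dv X_k),
\end{equation}
where the divergence refers to $dz\,d\bar z$. This defines the closed form $\sigma$ over $\cA$. It vanishes if $r=n$.

\begin{LEMMA}\label{poly}
With $\mu^k=\p_{\bar m}\pi^{k\bar m}$ we have, whatever the rank,
\[
(\varrho(\omega)+\sigma)(H^{\bar l},H^k)=\mu^j\p_j\pi^{k\bar l}-\pi^{j\bar l}\p_j\mu^k .
\]
\end{LEMMA}
\begin{proof}
We have $\varrho(\omega)+\sigma=\p\pb h$ with $h=\log(\det(\omega_{k\bar l})/\Delta)$. The Hamiltonian vector field $H^k$ preserves $\det(\omega_{k\bar l})\,dq\,dp\,dt=e^hdz\,d\bar z$, so $H^kh=-\mu^k$. By (\ref{jac}) the $L''$-part of $[H^{\bar l},H^k]$ is $(\p_j\pi^{k\bar l})H^j$. Thus $\p\pb h(H^{\bar l},H^k)=H^{\bar l}H^kh-(\p_j\pi^{k\bar l})H^jh$, as claimed.
\end{proof}

Let $\Td(u)=u/(1-e^{-u})$. For any closed $(1,1)$-form $\sigma$ let $\omega_s$ be the unique formal power series in $s$ with
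\begin{equation}\label{flow}
\p_s\omega_s=\varrho(\omega_s)+\sigma,\qquad\omega_s|_{s=0}=\omega ,
\end{equation}
and put
\begin{equation}\label{K}
K(\omega,\sigma)=\Td(\nu\p_s)\,\omega_s\big|_{s=0}-\frac\nu2\sigma .
\end{equation}
This is the series (\ref{intro}).

\begin{DEFINITION}
The canonical product of a K\"ahler-Poisson structure of constant rank is the Fedosov product along $L$ with characterizing form $K(\omega,\sigma)$, where $\sigma$ is given by (\ref{sigma}).
\end{DEFINITION}

From now on $\Theta(\pi)$ denotes an arbitrary one of its coefficients, that is, the coefficient of some $\p^\alpha f\,\p^\beta g$ in some $C_m$. The frame (\ref{X}) shows that
\begin{equation}\label{rational}
\Theta(\pi)=N_\delta(\pi)/\delta^e,
\end{equation}
with a differential polynomial $N_\delta$ over $\Q$ that depends on the minor $\delta$. In particular $\Theta$ commutes with homomorphisms of differential rings. We have two tests for the absence of poles.

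\begin{LEMMA}\label{test}
Let $\cA'\subseteq\cA$ be a subring. Suppose that a normalized frame has coefficients in $\cA'$ and maps $\cA'$ into itself, and that all $c_{AB}^C$ and $\sigma(E_A,E_B)$ lie in $\cA'$. Then $\Theta(\pi)\in\cA'$.
\end{LEMMA}
\begin{proof}
By Lemma \ref{frames} and (\ref{flow}) the components of $K(\omega,\sigma)$ lie in $\cA'$, and then so do the polynomials $P$. Products of the $E_A$ are differential operators with coefficients in $\cA'$.
\end{proof}

\begin{LEMMA}[cf.\ \cite{Kar10}]\label{comm}
Let $O=\kappa[[\xi]]$ with $\kappa$ a field. Let $R^a=u^a+\nu R^a_1+\cdots$, $1\le a\le 2n$, be formal differential operators over $O$, where the $u^a$ are functions with independent differentials at the origin. Let $\Lambda=\sum\nu^m\Lambda_m$ be a formal differential operator over a differential ring containing $O$ that commutes with all $R^a$. Then $\Lambda$ is determined by $\Lambda1$, and it has coefficients in $O$ if $\Lambda1\in O[[\nu]]$.
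\end{LEMMA}
\begin{proof}
We have $[\Lambda_m,u^a]=-\sum_{j<m}[\Lambda_j,R^a_{m-j}]$. In the coordinates $u^a$, every coefficient of $\Lambda_m$ other than $\Lambda_m1$ is a rational multiple of a coefficient of some $[\Lambda_m,u^a]$. Both claims follow by induction on $m$.
\end{proof}

\section{Extension across a Hypersurface}\label{hyper}

Let $\cA$ be a local differential domain. We say that $\pi$ is in \emph{normal form} if
\[
\pi=\sum_{i=1}^r\lambda_i\,e_i\wedge e_{\bar i},\qquad\lambda_i\neq0,
\]
where the $e_i$ and the $e_{\bar i}$ are parts of bases of the vector fields of type $(1,0)$ and $(0,1)$ over $\cA$. Over a valuation ring this is the Smith normal form, so it can always be achieved. The $e_A$ span a direct summand which generates $L$ over the field of fractions. Hence their structure functions $\tilde c_{AB}^C$ lie in $\cA$. After renumbering the coordinates this summand has a basis (\ref{X}), so $\sigma(e_A,e_B)\in\cA$.

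With $\ell_i=\ell_{\bar i}=\sqrt{\lambda_i}$ the frame $E_A=\ell_Ae_A$ is normalized, and
\begin{equation}\label{rescale}
[E_A,E_B]=\sum_C\frac{\ell_A\ell_B}{\ell_C}\,\tilde c_{AB}^CE_C+\frac{E_A\ell_B}{\ell_B}E_B-\frac{E_B\ell_A}{\ell_A}E_A .
\end{equation}
For $c_{ABC}=\omega([E_A,E_B],E_C)=\pm c_{AB}^{\bar C}$ the equation $d\omega=0$ becomes
\begin{equation}\label{cyclic}
c_{ABC}+c_{BCA}+c_{CAB}=0 .
\end{equation}

\begin{PROPOSITION}\label{dvr}
Let $\pi$ be a K\"ahler-Poisson structure over a differential ring $W$ that is a discrete valuation ring. Then $\Theta(\pi)$, computed over the field of fractions, lies in $W$.
\end{PROPOSITION}
\begin{proof}
Let $\psi$ be a uniformizer. Take a normal form with $\lambda_i=\psi^{a_i}$, and put $a_{\bar i}=a_i$.

\emph{Case 1: $e_A\psi\in\psi W$ for all $A$ with $a_A\le1$.} Let $W'=W[\sqrt\psi]$. Then $E_A\psi\in\psi W'$ for every $A$. So the $E_A$ preserve $W'$, and the last two terms of (\ref{rescale}) have coefficients in $W'$. Given three indices, permute them cyclically so that $a_C$ is the largest exponent. Then $c_{BCA},c_{CAB}\in W'$ by (\ref{rescale}), and $c_{ABC}\in W'$ by (\ref{cyclic}). Lemma \ref{test} gives $\Theta(\pi)\in W'$, and hence $\Theta(\pi)\in W$.

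In the remaining cases $e_A\psi$ is a unit for some $A$ with $a_A\le1$. For any indices with $B\notin\{C,\bar C\}$, the equation $d\omega(e_C,e_B,e_{\bar B})=0$ gives
\begin{equation}\label{pole}
e_C(\psi^{-a_B})\in\psi^{-\max(a_B,a_C)}W .
\end{equation}
Taking $C=A$ we find $a_B=0$ for all $B\notin\{A,\bar A\}$. If also $a_A=0$, then $\pi$ has constant rank over $W$ and we are done. So we may assume that $a_1=1$ and that the other $a_i$ vanish. Then (\ref{pole}) with $B=1$ gives $e_C\psi\in\psi W$ for $C\notin\{1,\bar1\}$.

\emph{Case 2: exactly one of $e_1\psi$, $e_{\bar1}\psi$ is a unit.} Multiply the corresponding vector field by $\psi$ and leave the others unchanged. This gives a normalized frame. It is a basis of the module of those $W$-linear combinations of the $e_A$ that preserve $\psi W$. That module is closed under brackets, so Lemma \ref{test} applies.

\emph{Case 3: both are units.} Apply the Taylor map $W\to O=\kappa[[\xi]]$, where $\kappa$ is the residue field. The image of $\psi$ vanishes at the origin and has non-zero differential. So the map is injective, and a fraction with image in $O$ lies in $W$. We may therefore work over $O$, in adapted coordinates for the span of the $e_A$. We call an object regular if its coefficients lie in $O$.

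We first find a potential. Modulo $\psi$, the forms $\p\psi$ and $\pb\psi$ are unit multiples of the coframe elements dual to $e_1$ and $e_{\bar1}$. Hence
\[
\omega=\frac{d\psi}\psi\wedge h\,\pb\psi+\text{regular}
\]
with a unit $h$. Since $d\omega=0$, the restriction $\vartheta$ of $h\pb\psi$ to $D=\{\psi=0\}$ is closed. Write $\vartheta=dm$ with $m(0)=0$. The form $\vartheta$ vanishes on the fibres of the submersion $(p,t)|_D$. It is also the restriction of $-h\p\psi$, so it vanishes on the fibres of $(q,t)|_D$. Thus $m=y(p,t)=-x(q,t)$ on $D$ for suitable $x$ and $y$.

It follows that $x+y=u\psi$ with $u\in O$. Restricting $dy=\pb(u\psi)$ to $D$ shows $u\equiv h$ modulo $\psi$. Therefore $\omega-dx\wedge dy/(x+y)$ is regular. We replace $\psi$ by $x+y$ and take $q^1=x$, $p^1=y$. Then
\[
\omega=\p\pb\bigl(F(\psi)+\phi\bigr),\qquad F(\psi)=\psi\log\psi-\psi,\quad\phi\in O,
\]
where $\log\psi$ is adjoined formally. Since $\psi\det(\omega_{k\bar l})$ is a unit, so is $\det(\phi_{j\bar l})_{j,l\ge2}$. Here subscripts on $\phi$ denote derivatives in $q$ and $p$.

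Next we solve the flow. Write $\sigma=\p\pb\varsigma$ with $\varsigma\in O$. For $\phi_s\in O[[s]]$ with initial value $\phi$, the Hessian determinant of $F(\psi-s)+\phi_s$ is $\Xi/(\psi-s)$, where
\[
\Xi=\det(\phi_{s,j\bar l})_{j,l\ge2}+(\psi-s)\det(\phi_{s,k\bar l})
\]
is a unit. As $\p_sF(\psi-s)=-\log(\psi-s)$, equation (\ref{flow}) follows from $\p_s\phi_s=\log(\Xi/\Xi(0))+\varsigma$. The latter has a solution in $O[[s]]$. Consequently $K(\omega,\sigma)=\p\pb\Phi$ with
\[
\Phi=\frac{\nu\p_x}{e^{\nu\p_x}-1}F(\psi)+\chi,\qquad\chi=\phi+O(\nu)\in O[[\nu]] .
\]
The first term is essentially Stirling's series for $\nu\log\Gamma(\psi/\nu)$. What we need is the resulting difference equation
\begin{equation}\label{stirling}
\nu^{-1}(e^{\nu\p_x}-1)\Phi=\log\psi+\eta,\qquad\eta=\phi_x+O(\nu)\in O[[\nu]] .
\end{equation}

Let $f\in O$ and let $\Lambda$ be left $\star$-multiplication by $f$. It commutes with all right multiplications. By (\ref{kar}) these include $q$, $t$ and $R_k=\Phi_{q^k}+\nu\p_{q^k}$. The $R_k$ with $k\ge2$ are regular. The operator $R_1$ is not, and we exponentiate it. Put
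\[
U_\tau=\int_0^\tau e^{\tau'\nu\p_x}\Phi_x\,d\tau',\qquad
\Psi_\tau=\exp(\ad U_\tau)\circ\exp(\tau\nu\ad\p_x).
\]
In each order of $\nu$, the value of $\Psi_\tau$ on a formal differential operator is a polynomial in $\tau$, since $\ad U_\tau$ lowers the order of operators. Moreover $\p_\tau\Psi_\tau=\Psi_\tau\circ\ad R_1$. Hence $\Psi_1\Lambda=\Lambda$. By (\ref{stirling}) we have $U_1=\log\psi+\eta$, so $\Psi_1$ is conjugation by the regular operator
\[
R=\psi\,e^{\eta-\eta(0)}\,e^{\nu\p_x}.
\]
Thus $\Lambda$ commutes with $q,t,R,R_2,\dots,R_r$. At the origin the leading terms of these operators have the differentials $dq$, $dt$, $d\psi$ and $d\phi_j$ with $j\ge2$. These are independent, because $(\phi_{j\bar l})_{j,l\ge2}$ is invertible. By Lemma \ref{comm}, $\Lambda$ is regular. So $f\star g\in O[[\nu]]$ for all $f,g\in O$. Applying this to monomials shows that all coefficients are regular.
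\end{proof}

\section{Compatibility with a Drop of the Rank}\label{drop}

A differential ring $W$ is a \emph{monotone valuation ring} if it is a valuation ring, of any rank, and $\p a\in aW$ for all $a\in W$ and each of the derivations. Its residue field is then a differential field. We denote reduction by a superscript $\circ$. The rank of $\pi^\circ$ may be smaller than that of $\pi$.

\begin{PROPOSITION}\label{mono}
Let $\pi$ be a K\"ahler-Poisson structure over a monotone valuation ring $W$. Then $\Theta(\pi)\in W$ and $\Theta(\pi)^\circ=\Theta(\pi^\circ)$.
\end{PROPOSITION}
\begin{proof}
Take a normal form and apply the Taylor map $W\to W[[\xi]]$. By monotonicity it sends $\lambda_i$ to $\lambda_i$ times a unit, which we absorb into $e_i$. Extend $W$ to a valuation ring $V$ containing the $\ell_i=\sqrt{\lambda_i}$, with residue field $\kappa$. It suffices to prove both claims over $O=V[[\xi]]$ and then take constant terms. The $\ell_A$ are now constants, and $O$ reduces to $S=\kappa[[\xi]]$.

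\emph{Step 1: the rescaled frame.} By (\ref{rescale}) we have $c_{ABC}\in(\ell_A\ell_B/\ell_C)O$. If $\ell_C$ has the largest valuation of the three, then $c_{BCA}\in\ell_BO$ and $c_{CAB}\in\ell_AO$. By (\ref{cyclic}) all structure functions lie in $O$, and Lemma \ref{test} gives $\Theta(\pi)\in O$.

Call $A$ \emph{small} if $\ell_A^\circ=0$, and \emph{large} otherwise. Then $E_A^\circ=0$ for small $A$, and the other $E_A^\circ$ form a normalized frame of $\pi^\circ$. The estimates just used show that $c_{ABC}^\circ=0$ if exactly one or all three indices are small. Also $c_{ABC}^\circ=0$ if $A,B$ are small and $C$ is large. So after reduction the bracket of two large elements has only large components, that of a large and a small element has only small components, and that of two small elements vanishes.

Let $\omega_S,\sigma_S$ be the forms attached to $\pi^\circ$, and choose adapted coordinates $(q,p,t)$ for $\pi^\circ$. We treat $t$ as a parameter. The elements $\sigma(E_A,E_B)^\circ$ vanish if an index is small. The others define a closed $(1,1)$-form $\sigma'$ along the leaves of $\pi^\circ$.

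\emph{Step 2: a model for the reduction.} Let $N=N'\oplus N''$ be the free $S$-module on the small $E_i$ and $E_{\bar i}$, with its standard symplectic form $\omega_N$. For large $A$ and small $B$ put $\nabla_{E_A^\circ}E_B=\sum_C(c_{AB}^C)^\circ E_C$. The Jacobi identity shows that this leafwise connection is flat, and (\ref{cyclic}) shows that it preserves $\omega_N$. Since $L'$ and $L''$ are closed under brackets, $N'$ is parallel in the $q$-directions and $N''$ in the $p$-directions.

Take the parallel frame of $N$ that agrees with the given one at $q=p=0$, and let $(a,b)$ be the corresponding fibre coordinates. Then $\omega_N=\sum da_i\wedge db_i$. The Lagrangian subbundles $N'$ and $N''$ are given by $b=\gamma a$ and $a=\beta b$, with symmetric matrices $\gamma(p,t)$ and $\beta(q,t)$ that vanish at the origin.

Let $Z$ be the formal total space, with functions $S[[a,b]]$. For large $A$ let $\tilde E_A$ be $E_A^\circ$, acting trivially on $a,b$. For small $A$ let $\tilde E_A$ be the fibrewise constant vertical vector field given by the section $E_A$. The $\tilde E_A$ have the structure functions $(c_{AB}^C)^\circ$, and they form a normalized frame for $\omega_Z=\omega_S+\omega_N$. Holomorphic and anti-holomorphic coordinates for this frame are $(q,x)$ and $(p,y)$, where
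\[
x=a-\beta b,\qquad y=b-\gamma a .
\]
Let $\star_Z$ be the Fedosov product on $Z$ with characterizing form $K_Z=K(\omega_Z,\sigma')$. The $\tilde E_A$ act on $S$ as the $E_A^\circ$. By Lemma \ref{frames}, $S[[\nu]]$ is therefore a subalgebra for $\star_Z$, and on it $\star_Z$ is the reduction of the canonical product of $\pi$.

\emph{Step 3: the form $K_Z$.} The Jacobian of $(x,y)$ with respect to $(a,b)$ is $J=\det(1-\gamma\beta)$. Comparing Liouville forms gives
\begin{equation}\label{J}
\varrho(\omega'+\omega_N)=\varrho(\omega')-\p\pb\log J
\end{equation}
for every non-degenerate closed $(1,1)$-form $\omega'$ along the leaves of $\pi^\circ$. Now write Lemma \ref{poly} for $\pi$ in the frame $E_A$ and reduce it. Only large indices contribute on the left, and there $\varrho(\omega)+\sigma$ reduces to $\varrho(\omega_Z)+\sigma'$. The right side is a polynomial, so it reduces to the same expression for $\pi^\circ$. Lemma \ref{poly} for $\pi^\circ$ and (\ref{J}) yield
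\[
\sigma'=\sigma_S+\p\pb\log J .
\]
By (\ref{J}) again, the flow of $(\omega_Z,\sigma')$ is the flow of $(\omega_S,\sigma_S)$ plus $\omega_N$. Hence
\begin{equation}\label{KZ}
K_Z=K(\omega_S,\sigma_S)+\omega_N-\frac\nu2\p\pb\log J .
\end{equation}

\emph{Step 4: restriction to $S$.} Write $\p_j=\p/\p q^j$ and $\beta_j=\p_j\beta$. Choose $u_j\in S[[\nu]]$ with $K(\omega_S,\sigma_S)=dq^j\wedge\pb u_j$. The symmetry of $\beta$ gives
\[
\omega_N=\sum dx_i\wedge db_i+dq^j\wedge d(\tfrac12b^T\beta_jb).
\]
Put $h_j=\frac12b^T\beta_jb-\frac\nu2\p_j\log J$. By (\ref{KZ}) and (\ref{kar}), for all functions $g$ on $Z$,
\[
g\star_Zb_i=gb_i+\nu\,\p g/\p x_i,\qquad g\star_Z(u_j+h_j)=g(u_j+h_j)+\nu\p_jg .
\]
From $b=(1-\gamma\beta)^{-1}(y+\gamma x)$ we get $\p b/\p x=(1-\gamma\beta)^{-1}\gamma$. Right multiplication by the entries of $\beta_j$ is pointwise. So for $f\in S$,
\[
\tfrac12\sum_{i,i'}f\star_Zb_i\star_Zb_{i'}\star_Z(\beta_j)_{ii'}
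=f\Bigl(\tfrac12b^T\beta_jb+\tfrac\nu2\tr\bigl((1-\gamma\beta)^{-1}\gamma\beta_j\bigr)\Bigr)=fh_j .
\]
Taking $f=1$ and using associativity, we conclude that $f\star_Zh_j=fh_j$ for all $f\in S$. Therefore $f\star_Zu_j=fu_j+\nu\p_jf$.

Thus on $S$ the left multiplications of $\star_Z$ commute with $q$, $t$ and $u_j+\nu\p_j$. So do those of the canonical product of $\pi^\circ$. By Lemma \ref{comm} the two products coincide.
\end{proof}

\section{Existence of Star Products of Wick Type}\label{exist}

For smooth $\pi$ the denominator in (\ref{rational}) may be flat, so the absence of poles along hypersurfaces is not enough. We now combine the two propositions to show that $\Theta$ is defined over every seminormal ring. The facts (A1)--(A3) are listed in the appendix.

Let $\cR$ be the ring of differential polynomials over $\Q$ in the $\pi^{k\bar l}$, modulo the radical differential ideal generated by (\ref{jac}). For each minor $\delta$, of size $r\ge0$, form $\cR_\delta$ by dividing by the radical differential ideal generated by the minors of size $r+1$ and inverting $\delta$. The elements $\Theta(\pi)\in\cR_\delta$ define an element $\Theta$ of the finite product $\prod_\delta\cR_\delta$. Let $\cB$ be the differential subring generated by $\cR$ and $\Theta$.

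Call a differential homomorphism $Y$ from $\cB$ to a field \emph{good} if $Y(\Theta)=\Theta(Y\pi)$. Call a differential prime ideal good if its residue map is good. Every differential homomorphism from $\cR$ to a field factors through some $\cR_\delta$, so it has a good extension to $\cB$. In particular $\cR\subseteq\cB$ by (A1). The minimal primes of the $\cR_\delta$ give finitely many good primes of $\cB$ with zero intersection.

\begin{LEMMA}\label{good}
Every differential prime of $\cB$ is good. Two ring homomorphisms from $\cB$ to a field that agree on $\cR$ are equal.
\end{LEMMA}
\begin{proof}
Suppose that the differential prime $\mathfrak q$ is not good. It contains a good prime, and by (A1) we can choose a maximal good prime $\mathfrak p\subset\mathfrak q$. Let $\delta\notin\mathfrak p$ be a minor of largest size. Then $\delta^e\Theta-N_\delta\in\mathfrak p$. Hence every differential prime that contains $\mathfrak p$ but not $\delta$ is good. In particular $\delta\in\mathfrak q$.

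Let $\mathfrak q'\subseteq\mathfrak q$ be a minimal prime over the differential ideal generated by $\mathfrak p$ and $\delta$. It is differential by (A1). A differential prime strictly between $\mathfrak p$ and $\mathfrak q'$ would not contain $\delta$ and would be good, contrary to the choice of $\mathfrak p$. So Lemma \ref{adjacent} applies to $(\cB/\mathfrak p)_{\mathfrak q'}$ and gives a monotone valuation ring dominating this ring. By Proposition \ref{mono}, $\mathfrak q'$ is good. This contradicts the maximality of $\mathfrak p$.

If $y_1,y_2$ agree on $\cR$, so do their Taylor maps. These are good, so they agree on $\Theta$ and hence on $\cB$. Taking constant terms gives $y_1=y_2$.
\end{proof}

\begin{LEMMA}\label{integral}
$\cB$ is integral over $\cR$.
\end{LEMMA}
\begin{proof}
By the valuative criterion it suffices to prove the following. If $Y:\cB\to\kappa[[\xi]]$ is a differential homomorphism, $V$ is a valuation ring of the field $\kappa$, and $Y(\cR)\subseteq V[[\xi]]$, then $f=Y(\Theta)$ lies in $V[[\xi]]$. Suppose that this fails. Let $v$ be the valuation and $G$ its value group.

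We first reduce to rank one. Let $G_1$ be the convex subgroup generated by the negative values of the coefficients of $f$. All coefficients of elements of $Y(\cB)$ lie in the valuation ring of the coarsened valuation with values in $G/G_1$. Passing to its residue field, we obtain a counterexample with $G=G_1$.

By Lemma \ref{good} we have $f=\Theta(Y\pi)=N/\delta^e$ with $N,\delta\in V[[\xi]]$ and $\delta\neq0$. Let $d$ be the first non-zero coefficient of $\delta^e$ in a graded monomial order. Solving $\delta^ef=N$ recursively shows that $f$ has coefficients in $V[1/d]$. So $v(d)$ generates $G$ as a convex subgroup. Divide $G$ by the largest convex subgroup not containing $v(d)$. The quotient is archimedean, and some coefficient of $f$ still has negative value. Extending $\kappa$, we may assume that $V$ is the unit ball of a complete algebraically closed field with a non-trivial absolute value.

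For $\rho\in|\kappa^*|$ with $\rho<1$, let $\mathcal T_\rho\supseteq V[[\xi]]$ be the Tate algebra of radius $\rho$. It consists of the series with $|a_\alpha|\rho^{|\alpha|}\to0$, and has the multiplicative norm $|a|_\rho=\max|a_\alpha|\rho^{|\alpha|}$. It is a factorial differential ring \cite[5.2.6]{BGR}. Proposition \ref{dvr}, applied to its localizations at primes of height one, gives $f\in\mathcal T_\rho$.

On $V[[\xi]]$ the limit $|a|_1=\lim_{\rho\to1}|a|_\rho$ is a multiplicative norm with $|\p a|_1\le|a|_1\le1$. It defines a monotone valuation ring in the field of fractions. Proposition \ref{mono} gives $|N|_1\le|\delta^e|_1$. So $|f|_\rho=|N|_\rho/|\delta^e|_\rho$ increases to a limit that is at most $1$. Hence $f\in V[[\xi]]$, a contradiction.
\end{proof}

\begin{THEOREM}\label{semi}
Let $\pi$ be a K\"ahler-Poisson structure over a seminormal differential ring $\cA$. There is a unique star product of Wick type over $\cA$ whose image under every differential homomorphism $Y$ to a field is the canonical product of $Y\pi$.
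\end{THEOREM}
\begin{proof}
By Lemma \ref{good}, the extension $\cR\subseteq\cB$ is injective on spectra and has purely inseparable, hence trivial, residue field extensions. By Lemma \ref{integral} it is subintegral. As $\cA$ is reduced, $\pi$ defines a homomorphism $\cR\to\cA$. By (A2) this extends to a ring homomorphism $\iota:\cB\to\cA$.

For $Y$ as in the statement, $Y\iota$ agrees on $\cR$ with a good homomorphism, so it equals that homomorphism by Lemma \ref{good}. Thus $Y(\iota\Theta)=\Theta(Y\pi)$. Doing this for each coefficient defines the operators $C_m$. By (A1), $\cA$ embeds into a product of differential fields. This gives associativity and uniqueness.
\end{proof}

We can now state the main result.

\begin{THEOREM}[Existence of star products of Wick type]\label{main}
Let $M$ be a complex manifold and $\pi$ any smooth K\"ahler-Poisson structure on $M$.
\begin{enumerate}
\item The Fedosov product along the leaves of $M_{\rm reg}$ with characterizing form (\ref{intro}) extends to a smooth star product of Wick type on $M$.
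\item Every formal deformation $\pi_\nu$ of $\pi$ determines a star product $\star(\pi_\nu)$ of Wick type for $\pi$. The trivial deformation gives the product in 1. The construction is local and commutes with biholomorphic maps.
\end{enumerate}
\end{THEOREM}
\begin{proof}
Let $U$ be a holomorphic chart. By (A2) and (A3) the ring $\cA=C^\infty(U)[[\epsilon]]$ is seminormal. Apply Theorem \ref{semi} to $\pi_\epsilon=\pi+\epsilon\pi_1+\cdots$. Taylor expansion at a point of $U$ is a differential homomorphism to the domain $\mathbb C[[\xi,\epsilon]]$. So the Taylor series of the resulting product is the canonical product of the Taylor series of $\pi_\epsilon$.

The canonical product is defined in terms of $L'$, $L''$, $\omega$ and $\sigma$, none of which depends on the holomorphic coordinates. Hence the products on different charts glue, and the construction is local and covariant. Setting $\epsilon=\nu$ gives $\star(\pi_\nu)$. If $\pi_\epsilon=\pi$, the Taylor series at points of $M_{\rm reg}$ are those of the leafwise product. This proves 1.
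\end{proof}

\begin{DEDUCTION}
The product in Theorem \ref{main}.1 is of Vey type, that is, $C_m$ has order at most $m$ in each argument. It is invariant under all local holomorphic automorphisms of $(M,\pi)$. If $\pi$ is real-analytic, so is the product. If $\pi$ is real, then $\overline{f\star g}=\bar g\star\bar f$, where $\bar\nu=-\nu$.
\end{DEDUCTION}
\begin{proof}
The bound on the orders holds on the dense set $M_{\rm reg}$, and invariance is part of the theorem. The ring of analytic germs is normal, so Theorem \ref{semi} applies to it. For real $\pi$ the forms $\varrho(\omega)$ and $\sigma$ are imaginary, and $\overline{\omega_s}=\omega_{-s}$ for real $s$. Thus $K$ is real, and \cite[Prop.\ 6.10]{Neu} applies on each regular leaf.
\end{proof}

\section{Universality for Degenerate Poisson Tensors}\label{universality}

The converse direction rests on the absence of obstructions in corank one.

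\begin{LEMMA}\label{unob}
Let $\kappa$ be a field and $\pi$ a K\"ahler-Poisson structure over $\kappa[[\xi]]$ whose value at the origin has rank $r\ge n-1$. Every deformation of $\pi$ of type $(1,1)$ that satisfies (\ref{jac}) modulo $\epsilon^m$ extends to a formal deformation.
\end{LEMMA}
\begin{proof}
The multivector fields whose components all have type $(i,j)$ with $i,j\ge1$ are closed under the Schouten bracket. The obstructions lie in the third cohomology of $[\pi,\cdot\,]$ on this space. The filtration by the order of vanishing at the origin is complete. So it suffices to show that the third cohomology of $[\pi(0),\cdot\,]$ vanishes on polynomial multivector fields.

Choose linear coordinates with $\pi(0)=\sum_{i\le r}\p_i\wedge\p_{\bar i}$. The complex is then the tensor product of
\[
\Bigl(\kappa[\bar z]\otimes\textstyle\bigwedge^{\ge1}\langle\p_1,\dots,\p_n\rangle,\ \sum_{i\le r}\p_i\wedge\p/\p\bar z^i\Bigr)
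\]
with its mirror image. If degree $0$ is included, this factor is the polynomial de Rham complex in $r$ variables, tensored with $\kappa[\bar z^n]\otimes\bigwedge\langle\p_n\rangle$ when $r=n-1$. That complex has no cohomology above degree $1$. So each truncated factor has cohomology only in degree $1$, and the product only in degree $2$.
\end{proof}

\begin{THEOREM}[Universality]\label{univ}
Let $\pi$ be a real K\"ahler-Poisson structure that is non-degenerate on a dense set $M_0$. Then $\pi_\nu\mapsto\star(\pi_\nu)$ is injective. Suppose in addition that
\begin{enumerate}
\item[(a)] locally $\det(\pi^{k\bar l})$ is the product of a real-analytic function and a smooth function without zeros, and
\item[(b)] at each point the Taylor series of the minors of size $n-1$ have no common factor.
\end{enumerate}
Then this map is a bijection from the formal deformations of $\pi$ onto the star products of Wick type on $(M,\pi)$.
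\end{THEOREM}

Both conditions hold on pseudo-K\"ahler manifolds. Condition (b) holds whenever the Taylor series of the determinant are square-free, and it is empty for $n=1$.

\begin{proof}
We may take $M_0$ open. On $M_0$, inversion identifies formal deformations $\pi_\nu$ with series $\omega_\nu=\omega+\nu\omega_1+\cdots$ of closed $(1,1)$-forms. By (\ref{kar}), the product $\star(\pi_\nu)$ has characterizing form $K(\omega_\nu,0)$ there. The coefficient of $\nu^m$ in this form is $\omega_m$ plus an expression in the earlier terms. By Theorem \ref{neu} the map is therefore bijective on $M_0$. Injectivity on $M$ follows by density.

Now let $\star$ be a star product of Wick type on $M$, and let $\pi_\nu$ be its preimage on $M_0$. We show by induction that each $\pi_m$ extends smoothly to $M$. Then $\star=\star(\pi_\nu)$ by density.

In a chart let $\delta=\det(\pi^{k\bar l})$, and let $\Theta_j$ be the coefficient of $\p_kf\,\p_{\bar l}g$ in the operator $C_{j+1}$ of the canonical product. On $M_0$ the coefficient of $\nu^{m+1}$ in $z^k\star\bar z^l$ is
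\[
\pi_m^{k\bar l}+\sum_{j=1}^m\bigl(\text{coefficient of }\epsilon^{m-j}\text{ in }\Theta_j(\pi_\epsilon)\bigr)=\pi_m^{k\bar l}+G/\delta^e ,
\]
where $G$ is a differential polynomial in $\pi,\pi_1,\dots,\pi_{m-1}$. By induction $G$ is smooth, and these tensors satisfy (\ref{jac}) modulo $\epsilon^m$. We must show that $\delta^e$ divides $G$.

A smooth function is divisible by a real-analytic one if this is true of the Taylor series at each point \cite[Ch.\ VI, Thm.\ 1.1]{Mal}. By (a) we may thus work in the factorial ring $\mathbb C[[\xi]]$, and then in its localization $W$ at a prime element $\psi$. Some derivative of $\psi$ has lower order than $\psi$ and is a unit of $W$. As in Case 3 of Proposition \ref{dvr}, it suffices to show that $G/\delta^e$ becomes regular under the Taylor map $W\to\kappa[[\xi]]$, where $\kappa$ is the residue field.

By (b) the image of $\pi$ has rank at least $n-1$ at the origin. By Lemma \ref{unob} the image of $\pi+\dots+\epsilon^{m-1}\pi_{m-1}$ extends to a K\"ahler-Poisson structure $\pi'_\epsilon$ over the normal ring $\kappa[[\xi,\epsilon]]$. By Theorem \ref{semi} all $\Theta_j(\pi'_\epsilon)$ lie in this ring. The image of $G/\delta^e$ is a sum of their coefficients, so it is regular.
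\end{proof}

\section*{Outlook and Open Questions}

Existence is now settled in general, but several questions remain.
\begin{enumerate}
\item Is $\pi_\nu\mapsto\star(\pi_\nu)$ a bijection for every K\"ahler-Poisson structure? Our proof of surjectivity uses Lemma \ref{unob}, which is special to corank at most one.
\item We have shown that the coefficients $\Theta$ lie in the seminormalization of $\cR$. Are they, for fixed $n$, differential polynomials in $\pi$?
\item Which formal Poisson structure corresponds to $\star(\pi_\nu)$ in Kontsevich's classification?
\end{enumerate}

\appendix
\section{Differential Rings, Valuations and Seminormality}

We use the following known results.
\begin{enumerate}
\item[(A1)] In a differential $\Q$-algebra, the minimal primes over a differential ideal are differential. If the algebra is finitely generated as a differential algebra, there are finitely many of them, and radical differential ideals satisfy the ascending chain condition. The latter is the Ritt-Raudenbush theorem; see \cite{Kol}.
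\item[(A2)] A ring is \emph{seminormal} if it is reduced and every solution of $b^3=c^2$ has the form $b=a^2$, $c=a^3$. Normal domains are seminormal. An integral extension $\cR\subseteq\cB$ is \emph{subintegral} if it is bijective on spectra and induces isomorphisms of residue fields. Every homomorphism from $\cR$ to a seminormal ring then extends to $\cB$ \cite[Lemma 2.6, Thm.\ 4.1]{Swa}. The ring of formal power series over a seminormal ring is seminormal \cite{BN}.
\item[(A3)] A complex-valued function on an open subset $U\subseteq\mathbb R^d$ is smooth if its square and its cube are smooth. This is Joris' theorem \cite{Jor}; for this form see \cite{DKP} and the introduction of \cite{NRS}. Hence $C^\infty(U)$ is seminormal: take $a=c/b$ where $b\neq0$, and $a=0$ elsewhere.
\end{enumerate}

\begin{LEMMA}\label{adjacent}
Let $\cA$ be a local differential domain whose maximal ideal $\mathfrak q\neq0$ is differential, and whose only differential primes are $0$ and $\mathfrak q$. Then $\cA$ is dominated by a monotone valuation ring of its field of fractions $F$.
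\end{LEMMA}
\begin{proof}
Let $v$ be any valuation of $F$ whose ring dominates $\cA$, with values in a divisible group. Let $a\in\cA$ and $b\in\mathfrak q$ be non-zero. By (A1) some power $b^k$ lies in the differential ideal generated by $a$. Hence
\begin{equation}\label{bound}
v(\p^\alpha a)\le k\,v(b)\quad\text{for some }\alpha .
\end{equation}

Let $i=(\Sigma,N)$ consist of a non-empty finite set $\Sigma\subset\mathfrak q\setminus\{0\}$ and an integer $N\ge1$. Put
\[
\eta_i=\frac1N\min_{b\in\Sigma,\ |\alpha|\le N}v(\p^\alpha b)>0,\qquad
v_i(a)=\min_\alpha\bigl(v(\p^\alpha a)+|\alpha|\eta_i\bigr).
\]
Since $N\eta_i$ is the value of an element of $\mathfrak q$, (\ref{bound}) shows that some term of the second minimum is at most a multiple of $\eta_i$. As $v\ge0$ on $\cA$, this minimum is attained, and only at finitely many $\alpha$. Applying the Leibniz rule at the first such indices in a monomial order gives $v_i(aa')=v_i(a)+v_i(a')$. So $v_i$ extends to a valuation of $F$. It satisfies
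\[
v_i\ge0\text{ on }\cA,\qquad v_i(\p a)\ge v_i(a)-\eta_i\text{ on }F,\qquad v_i(b)\ge N\eta_i\text{ for }b\in\Sigma .
\]

The pairs $i$ form a directed set. Choose an ultrafilter on it containing all tails. Let $W$ consist of those $a\in F$ for which there is an integer $k$ with $v_i(a)\ge-k\eta_i$ for almost all $i$. This is a valuation ring. By the three inequalities it contains $\cA$ and all quotients $\p a/a$, but not the inverse of any non-zero element of $\mathfrak q$.
\end{proof}

\end{document}
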